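\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\MI}{\operatorname{MI}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\title{Stochastic Block Model with Many Communities: An algorithm with optimal accuracy down to the Kesten--Stigum threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial time algorithm for the sparse stochastic block model with $k$ blocks whose fraction of misclassified vertices is arbitrarily close to the information-theoretic minimum. Once $k$ exceeds an absolute constant, it works for all assortative parameters above the Kesten--Stigum threshold. For smaller $k$ it works within a constant factor of that threshold. As a consequence, the minimax error exponent is attained above the threshold, uniformly in $k$.
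\end{abstract}

\section{Introduction}

The stochastic block model is the standard test case for community detection. A set $V$ of $n$ vertices is split uniformly at random into blocks $V_1,\dots,V_k$ of size $n/k$. Pairs of vertices are joined independently, with probability $a/n$ inside a block and $b/n$ across blocks. Throughout, $k\ge2$ and $a>b>0$ are known constants and $n\to\infty$. A positive fraction of the vertices is then isolated, so the blocks can only be recovered approximately.

\begin{definition}
A partition $V_1',\dots,V_k'$ of $V$ is $\gamma$-correct if, after renumbering its parts, $|V_i\cap V_i'|\ge(1-\gamma)n/k$ for all $i$.
\end{definition}

P.~Chin, Rao and Vu \cite{CRV} proved the following. The case $k=2$ is their main theorem.

\begin{theorem}\label{thm:CRV}
For suitable constants $C,C'$, the conditions $a>b\ge C$ and $(a-b)^2\ge C'k^2a\log\frac1\gamma$ imply that a spectral algorithm returns a $\gamma$-correct partition with probability $1-o(1)$.
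\end{theorem}

Our goal is to reach the smallest possible $\gamma$, under as weak a condition on $a,b,k$ as one can hope for. Put
\[
d=\frac{a+(k-1)b}{k},\qquad D=\frac{a-b}{k},\qquad \lambda=\frac Dd,\qquad s=d\lambda^2=\frac{(a-b)^2}{k(a+(k-1)b)}.
\]
The \emph{Kesten--Stigum threshold} is $s=1$. Above it one can efficiently do better than a random guess \cite{Mas,MNS2,AS}. Below it this is conjectured to be impossible in polynomial time \cite{DKMZ}.

The optimal $\gamma$ is defined on a tree. Let $T$ be a Galton--Watson tree with Poisson$(d)$ offspring. Its root $o$ gets a uniform label $\sigma_o\in[k]$. Each edge is independently \emph{open} with probability $\lambda$. A child copies its parent's label along an open edge, and otherwise gets a fresh uniform label. Suppose we see the first $t$ levels of $T$ and the labels at depth $t$, each independently kept with probability $\omega$ and otherwise replaced by a uniform label. Let $\gamma_t(\omega)$ be the least probability of error in guessing $\sigma_o$. The sequence $\gamma_t(1)$ is nondecreasing, and we set
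\[
\gamma^*=\gamma^*(a,b,k)=\lim_{t\to\infty}\gamma_t(1).
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $k\ge2$ and $a>b>0$ satisfy
\begin{equation}\label{eq:main}
\frac{(a-b)^2}{a+(k-1)b}>\max\{k,C_0\}.
\end{equation}
\begin{enumerate}
\item For every $\gamma>\gamma^*$, a randomized polynomial time algorithm finds a $\gamma$-correct partition with probability $1-o(1)$.
\item For every $\gamma<\gamma^*$, any algorithm, efficient or not, finds a $\gamma$-correct partition with probability $o(1)$.
\end{enumerate}
\end{theorem}

For $k\ge C_0$, condition \eqref{eq:main} is exactly $s>1$. For these $k$, the theorem confirms in the assortative case the prediction of Decelle, Krzakala, Moore and Zdeborov\'a \cite{DKMZ} that optimal accuracy is efficiently attainable everywhere above the threshold. The new statement is part 1. Part 2 is the usual local lower bound (compare \cite{MNS,CS}), which we prove in the form needed here.

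We also obtain an explicit rate.

\begin{corollary}\label{cor:rate}
Let $I=(\sqrt a-\sqrt b)^2/k$. There are absolute constants $C_1,C_2$ such that, for all $k\ge2$ and $s>1$,
\[
\tfrac14e^{-I-\sqrt{2I}}\le\gamma^*\le C_1(1+I)^3e^{-I}.
\]
If $s>1$, $0<\gamma<1$ and $I\ge\log\frac1\gamma+3\log\log\frac e\gamma+C_2$, then a $\gamma$-correct partition can be found in polynomial time with probability $1-o(1)$.
\end{corollary}

Since $I\ge(a-b)^2/(4ka)$, above the threshold the factor $k^2$ in Theorem \ref{thm:CRV} becomes $k$, and the leading constant is sharp.

We now compare these statements with the work that followed \cite{CRV}. For two blocks the problem is solved. Mossel, Neeman and Sly \cite{MNS} attained $\gamma^*$ for large $s$, and Yu and Polyanskiy \cite{YP} extended this to all $s>1$. Hopkins, Hua, Mohanty, Rajaraman and Steurer \cite{HHMRS} recently gave a robust algorithm running in nearly linear time.

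For $k\ge3$, B.~Chin and Sly \cite{CS} attained $\gamma^*$ when $s$ exceeds an unspecified function of $k$. The strongest result we know, and the closest to ours, is due to Gu and Polyanskiy \cite{GP}. They prove that $\gamma_t(\omega)\to\gamma^*$ for every $\omega>0$ when
\begin{equation}\label{eq:GP}
s>1+C\max\{\lambda,1/k\}\log k,
\end{equation}
where $C$ is an absolute constant. They deduce an optimal algorithm, assuming access to an initial estimator with a suitable full rank confusion matrix. For fixed $\lambda$, condition \eqref{eq:GP} misses the threshold by a factor of order $\log k$. Theorem \ref{thm:main} removes the whole second term of \eqref{eq:GP} for $k\ge C_0$, and it assumes no initial estimator. Lee \cite{Lee} showed that noisy and noiseless posteriors on the tree approach each other as $k\to\infty$, for fixed $d,\lambda$ with $d\lambda>1$. That result reaches below the threshold, but it does not give equality at any finite $k$.

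The exponent $I$ was identified by Zhang and Zhou \cite{ZZ} and attained efficiently by Gao, Ma, Zhang and Zhou \cite{GMZZ}. Ding, Hua, Lindberg, Steurer and Storozhenko \cite{DHLSS} attain it, even under adversarial corruptions, when $I\ge Ck\log k$. For constant parameters and no corruptions, Corollary \ref{cor:rate} replaces that condition by $s>1$ and $I\ge C$.

Some cases are not covered by Theorem \ref{thm:main}. These are $3\le k<C_0$ with $1<s\le C_0/k$, the case $a<b$, and parameters that grow with $n$. We have not computed $C_0$. The exponent in our running time depends on $a,b,k$, so the algorithm is much slower than that of \cite{CRV}.

Section \ref{sec:alg} describes the algorithm and splits its analysis into two steps, which are carried out in Sections \ref{sec:tree} and \ref{sec:graph}. The appendices contain a path counting estimate, the lower bound, and the proof of Corollary \ref{cor:rate}.

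\section{The algorithm}\label{sec:alg}

From now on $s>1$. Write $\sigma_v=i$ if $v\in V_i$, and set
\[
p=\frac1k,\qquad q=\frac{1-\lambda}{k},\qquad K(i,j)=k\one_{i=j}-1.
\]
On the tree, a child takes its parent's label with probability $\lambda+q$ and each other label with probability $q$. In the graph $G$, the pair $uv$ is an edge with probability $(d+DK(\sigma_u,\sigma_v))/n$.

For $v\in T$ define the \emph{census}
\[
W_v^{(t)}(i)=D^{-t}\sum_wK(i,\sigma_w),\qquad i\in[k],
\]
where $w$ runs over the descendants $t$ levels below $v$. This is the martingale of Kesten and Stigum \cite{KS}. Its $t$-th increment has second moment at most $k^2d^t/D^{2t}=k^2s^{-t}$. So it converges almost surely and in $L^2$ to a vector $W_v$, and
\begin{equation}\label{eq:W}
\E[W_v(i)\mid\sigma_v]=K(i,\sigma_v),\qquad \sum_iW_v(i)=0,\qquad W_v=D^{-1}\sum_{u\text{ child of }v}W_u.
\end{equation}

To \emph{round} a vector $x\in\mathbb R^k$ is to output $i$ with probability proportional to $e^{\kappa x(i)}$. By \eqref{eq:W}, the probability that rounding $W_o$ returns $\sigma_o$ has derivative $(k-1)/k$ at $\kappa=0$. Fix $\kappa>0$ for which this probability exceeds $1/k$, and write it as $\omega_0+(1-\omega_0)/k$. By symmetry, the rounded census is a noisy label with parameter $\omega_0>0$.

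The algorithm estimates the census of the vertices at depth $t$ around $v$, rounds it, and runs belief propagation back to $v$. The estimates come from the subroutine in Figure \ref{fig:compare}. There $A$ is the adjacency matrix, $N=\lfloor n(1+1/s)/2\rfloor$, $(N)_j$ is the falling factorial, and $\ell=\Theta(\log n)$ is the least integer with $(sN/n)^\ell\ge n$.

\begin{figure}[ht]
\fbox{\begin{minipage}{6.2in}
{\bf Compare.}
\begin{enumerate}
\item Input: a set $U'\subset V$ and disjoint subsets $S,S'\subset U'$.
\item Choose a uniformly random set $Y\subset V\setminus U'$ of size $N$.
\item Let $P$ run over the self-avoiding paths of length $\ell$ in the complete graph that start in $S$, end in $S'$, and have all interior vertices in $Y$. Output a color coding approximation $\widehat Z(S,S')$ (Appendix \ref{app:paths}) to
\[
Z(S,S')=\frac1{(N)_{\ell-1}(D/n)^\ell}\sum_P\prod_{e\in P}\Big(A_e-\frac dn\Big).
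\]
\end{enumerate}
\end{minipage}}
\caption{Compare}\label{fig:compare}
\end{figure}

The full algorithm is in Figure \ref{fig:partition}. It uses $L=\lceil\sqrt{\log n}\,\rceil$ and $R=\lceil\log\log\log n\rceil$.

\begin{figure}[ht]
\fbox{\begin{minipage}{6.2in}
{\bf Partition.}
\begin{enumerate}
\item Input: the graph $G$, the parameters $a,b,k$, and a depth $t$.
\item Choose a random ordered set $U$ of $\lceil\sqrt n\,\rceil$ vertices. The \emph{hubs} are the first $R$ vertices of $U$ with exactly $L$ neighbors outside $U$. For a hub $h$, call this set of neighbors $S_h$.
\item For all pairs of hubs compute $\widehat Z(S_h,S_{h'})$, with $U'=U\cup S_h\cup S_{h'}$. Choose hubs $h_1,\dots,h_k$ for which all these values are negative. If step 2 or 3 cannot be carried out, output any partition.
\item For each $v\notin U$, explore $G-U$ from $v$ by breadth first search to depth $t+R$. Suppose the explored graph $B$ is a tree on at most $n^{1/4}$ vertices that avoids every $S_h$. Then:
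\begin{enumerate}
\item For $u$ at depth $t$, let $B_u$ be its set of descendants at depth $t+R$. For each hub $h$ compute $\widehat W_u(h)=\widehat Z(S_h,B_u)/(\lambda LD^R)$, with $U'=U\cup S_h\cup B$.
\item Round $(\widehat W_u(h_i))_{i\le k}$ to a label $\tau_u$, and set $m_u(i)=\omega_0\one_{\tau_u=i}+(1-\omega_0)/k$.
\item Moving up to $v$, compute the probability vectors $m_w(i)\propto\prod_{u\text{ child of }w}(\lambda m_u(i)+q)$. Give $v$ a label maximizing $m_v$, breaking ties uniformly.
\end{enumerate}
\item Label the remaining vertices arbitrarily and output the label classes.
\end{enumerate}
\end{minipage}}
\caption{Partition}\label{fig:partition}
\end{figure}

Several ingredients are borrowed. Estimating from outside a ball, running belief propagation inside it, and aligning labels through a vertex of high degree is the scheme of \cite{MNS}. Weighted path counts come from \cite{Mas,MNS2}, and their evaluation by color coding \cite{AYZ} comes from \cite{HS}. For two blocks, a rounded census is used in \cite{HHMRS}.

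The analysis has two steps. The first is the main one: noise far from the root costs nothing.

\begin{theorem}\label{thm:tree}
There is an absolute constant $C_0$ such that if $s>1$ and $ks\ge C_0$, then $\gamma_t(\omega)\to\gamma^*$ as $t\to\infty$ for every $\omega\in(0,1]$.
\end{theorem}

\begin{theorem}\label{thm:graph}
Let $s>1$ and fix $t\ge1$. Then {\bf Partition} runs in polynomial time. After renumbering its output, the fraction of misclassified vertices in each block tends in probability to $\gamma_t(\omega_0)$.
\end{theorem}

The left side of \eqref{eq:main} equals $ks$. So part 1 of Theorem \ref{thm:main} follows by choosing $t$ with $\gamma_t(\omega_0)<\gamma$. Part 2 is proved in Appendix \ref{app:lower}.

\begin{remark}
The constants $\kappa,\omega_0,t$ depend only on $a,b,k,\gamma$ and are built into the algorithm. Theorem \ref{thm:graph} holds for every $k$. It therefore also removes the need for an initial estimator in the range \eqref{eq:GP} when $a>b>0$.
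\end{remark}

\section{First step: Proof of Theorem \ref{thm:tree}}\label{sec:tree}

Let $\cF$ be the $\sigma$-field generated by $T$ and all the $W_v$. Let $\cG_t$ be generated by $T$ and all labels at depth at least $t$. Then $\cF\subset\cG_t$, and by the Markov property the Bayes error given $\cG_t$ is $\gamma_t(1)$. We will show that $\cG_t$ asymptotically says no more about $\sigma_o$ than $\cF$ does.

We work with one label at a time. Let $O=(T,(W_v(1))_{v\in T})$. It depends only on $T$ and the indicators $\one_{\sigma_v=1}$, which form a two-state Markov chain on $T$. Let $P_1$ and $P_0$ be the laws of $O$ given $\sigma_o=1$ and $\sigma_o\ne1$, and put $P_\pi=\pi P_1+(1-\pi)P_0$. We write $\E_\pi$ and $\Var_\pi$ accordingly. The observations $O_u$ of the subtrees at the children of $o$ form a Poisson process with intensity
\begin{equation}\label{eq:poisson}
\nu_0=d\cdot P_q\ \text{ under }P_0,\qquad \nu_1=d\cdot P_{\lambda+q}\ \text{ under }P_1.
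\end{equation}

A \emph{score} is a $[0,1]$-valued function $c$ of $O$ and of independent auxiliary randomness. A \emph{test} is a $\{0,1\}$-valued score. It \emph{flags} a vertex if it returns $1$ on the subtree of that vertex, using fresh randomness. Define
\[
M(c)=\max\Big\{\E_1(1-c)^2+3\E_0c,\ \Big(1+\frac2{\sqrt k}\Big)\frac{\E_0c^2}{q}\Big\}.
\]
The proof has three parts.
\begin{enumerate}
\item \emph{Contraction}: one score with small $M(c)$ implies the theorem.
\item \emph{A first test}: there is a useful test, however close $s$ is to $1$.
\item \emph{Correction}: this test can be improved until $M(c)$ is small enough.
\end{enumerate}

\subsection{Contraction}

Comparing an observation with a degraded one through a concave potential is the method of \cite{ACGP,GP}. We use the entropy as potential and bound its Hessian by an estimation error. This is what avoids losing a power of $k$.

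\begin{lemma}\label{lem:mmse}
Give the root the prior $m$, and let $g\in\mathbb R^k$ satisfy $\sum_im_ig_i=0$. For every score $c$,
\[
\E\Var(g_{\sigma_o}\mid\cF)\le M(c)\sum_i(m_i+q)g_i^2.
\]
\end{lemma}

\begin{proof}
Let $c_j$ be the score computed from $(T,(W_v(j))_v)$, and put $c^*=\max_jc_j$. Let $\bar g=\frac1k\sum_jg_j$ and $\tilde g_j=g_j-\bar g$. It suffices to bound the mean square error of the estimator
\[
\hat g=\sum_jc_j\tilde g_j+c^*\bar g.
\]
Condition on $\sigma_o=i$, and let $\bar c$ be the average of the $c_j$ with $j\ne i$. Then
\[
\hat g-g_i=-(1-c_i+\bar c)\,g_i+(c^*-c_i+\bar c)\,\bar g+\sum_{j\ne i}(c_j-\bar c)\tilde g_j.
\]
The $c_j$ with $j\ne i$ are exchangeable given $c_i$, so the third term is orthogonal to the first two. The expected product of the first two is $g_i\bar g$ times a constant independent of $i$. It vanishes on averaging over $i\sim m$. It remains to bound the three squares.

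First, $\E(1-c_i+\bar c)^2\le\E_1(1-c)^2+3\E_0c$. Next,
\[
0\le c^*-c_i+\bar c\le\big(1+(k-1)^{-1/2}\big)\Big(\sum_{j\ne i}c_j^2\Big)^{1/2},
\]
so the second term has mean square at most $(k+2\sqrt k)\,\bar g^2\,\E_0c^2$.

The third term is zero if $k=2$. Otherwise the covariance matrix of $(c_j-\bar c)_{j\ne i}$ is an orthogonal projection times $\frac12\E(c_j-c_l)^2$, where $i,j,l$ are distinct. This factor is at most $\E_0c^2$, as scores are nonnegative. So the third term has mean square at most $\E_0c^2\sum_j\tilde g_j^2$. The identity $k\bar g^2+\sum_j\tilde g_j^2=\sum_jg_j^2$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:contract}
If some score satisfies $\rho:=\min\{D,2ks\}\,M(c)<1$, then $\gamma_t(\omega)\to\gamma^*$ for every $\omega\in(0,1]$.
\end{lemma}

\begin{proof}
Let $X$ and $X^{(t)}$ be the posteriors of $\sigma_o$ given $\cF$ and $\cG_t$, under the uniform prior. Thus $X=\E[X^{(t)}\mid\cF]$. Let $H$ denote entropy. For a probability vector $x$, put $m_i=\lambda x_i+q$, and let $\Phi(x)$ be the conditional entropy of $\sigma_o$ given $\cF$ when the root has prior $m$. By Bayes' rule,
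\[
\Phi(x)=k\,\E\Big[\langle m,X\rangle\log\langle m,X\rangle-\sum_im_iX_i\log(m_iX_i)\Big].
\]
Since $m_i\ge q>0$, we may differentiate under the expectation. Take an interior point $x$ and a direction $v$ with $\sum_iv_i=0$, and put $g_i=\lambda v_i/m_i$. Then
\[
-\partial_v^2\Phi=k\,\E\Big[\sum_im_iX_ig_i^2-\frac{(\sum_im_iX_ig_i)^2}{\langle m,X\rangle}\Big],
\]
which is $\E\Var(g_{\sigma_o}\mid\cF)$ under the prior $m$. Lemma \ref{lem:mmse} gives
\[
-d\,\partial_v^2\Phi\le M(c)\sum_i\frac{s(m_i+q)x_i}{m_i^2}\cdot\frac{v_i^2}{x_i}\le\rho\sum_i\frac{v_i^2}{x_i}=-\rho\,\partial_v^2H.
\]
Indeed, $(m_i+q)x_i/m_i^2$ is at most $1/\lambda$ because $\lambda x_i=m_i-q$. It is at most $2k$ because $m_i\ge q$ and $m_i\ge x_i/k$. Hence $\rho H-d\Phi$ is concave on the simplex.

Write $\MI$ for mutual information, and let
\[
\Delta_t=\MI(\sigma_o;\cG_t\mid\cF)=\E H(X)-\E H(X^{(t)}).
\]
Let $\cF^u$ and $\cG_t^u$ be the corresponding $\sigma$-fields for the subtree at a child $u$. By \eqref{eq:W}, $\cF$ is generated by the number of children and the $\cF^u$. Likewise $\cG_{t+1}$ is generated by that number and the $\cG_t^u$.

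Given $\sigma_o$ and $\cF$, the $\cG_t^u$ are independent, so their information about $\sigma_o$ is subadditive. A size-biased Poisson variable is one plus a Poisson variable. Therefore
\[
\Delta_{t+1}\le d\cdot\MI(\sigma_o;\cG_t^u\mid\cF^u,\cF'),
\]
where $u$ is an extra child attached to the root of an ordinary tree whose $\sigma$-field is $\cF'$. If $\sigma_u$ has posterior $x$ given an observation of its subtree, then $\sigma_o$ has posterior $(\lambda x_i+q)_i$. Also, $\cF'$ is independent of that subtree given $\sigma_o$. So, by Jensen's inequality,
\[
\Delta_{t+1}\le d\big(\E\Phi(X)-\E\Phi(X^{(t)})\big)\le\rho\Delta_t.
\]
Thus $\Delta_t\le\rho^t\log k$. By Pinsker's inequality $X^{(t)}\to X$ in $L^1$, and the Bayes error given $\cF$ equals $\gamma^*$.

Now fix $\varepsilon>0$. By martingale convergence, for some $j$ there is a rule with error below $\gamma^*+\varepsilon$ that uses only the first $j$ levels of $T$ and their vectors $W_v$. By approximation in $L^1$, we may take it to be a randomized rule that is continuous in these vectors.

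Given noisy labels at depth $t$ and a vertex $v$ at depth $i\le j$, form the census of the noisy labels below $v$ and divide it by $\omega$. Each coordinate differs from that of $W_v^{(t-i)}$ by at most $k^2\omega^{-2}s^{-(t-i)}$ in mean square. So these estimates converge in probability to the $W_v$. Feeding them to the rule gives $\limsup_t\gamma_t(\omega)\le\gamma^*+\varepsilon$. Finally, $\gamma_t(\omega)\ge\gamma_t(1)\to\gamma^*$.
\end{proof}

\subsection{A first test}

The intensities in \eqref{eq:poisson} are finite and equivalent, so $P_1$ and $P_0$ are equivalent. Let $1+\zeta$ be the density of $P_1$ with respect to $P_0$, and define
\[
\chi(\pi)=\E_0\frac{\zeta^2}{1+\pi\zeta},\qquad 0<\pi<1.
\]
This function is finite and continuous. It is positive because $P_1\ne P_0$, by \eqref{eq:W}. For any statistic $F$ of finite variance, Cauchy--Schwarz gives $(\E_1F-\E_0F)^2\le\chi(\pi)\Var_\pi F$. Hence
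\begin{equation}\label{eq:CS}
\frac1{\chi(\pi)}\le\pi+\frac{(1-\pi)\Var_0F+\pi\Var_1F}{(\E_1F-\E_0F)^2}.
\end{equation}
Put $\pi'=q+\lambda\pi$, and let $F$ be the sum of $\zeta/(1+\pi'\zeta)$ over the children. By \eqref{eq:poisson}, the numerator is $d\chi(\pi')$ and the difference of means is $D\chi(\pi')$. Thus
\begin{equation}\label{eq:linear}
\frac1{\chi(\pi)}\le\pi+\frac1{s\,\chi(q+\lambda\pi)}.
\end{equation}

At $\pi=p$ this reads $p\chi(p)\ge1-1/s$, a linear estimator bound in the spirit of \cite{EKPS}. It degenerates as $s\downarrow1$. The next lemma shows that $\chi(p)$ itself does not, when $k$ is large. The gain comes from pairs of children, like the second order term in Sly's expansion \cite{Sly}.

\begin{lemma}\label{lem:jump}
If $1<s\le2$ and $k\ge1536$, then $p\chi(p)\ge(1-\lambda)/2560$.
\end{lemma}

\begin{proof}
Write $\chi=\chi(p)$ and suppose that $\chi<(1-\lambda)k/2560$.

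We first show that large values of $\zeta$ carry at most half of $\chi$. Let $\chi_+=\E_0[\zeta^2/(1+p\zeta);\,\zeta>k/32]$. As $\zeta\ge-1$, we have $\chi(\pi)\le\frac32\chi$ for $p\le\pi\le2p$. Apply \eqref{eq:linear} at $\pi=2p$, where $\pi'=2p-q$. Since $s>1$,
\[
\E_0\frac{\zeta^3}{(1+\pi'\zeta)(1+2p\zeta)}=\frac{\chi(\pi')-\chi(2p)}q\le\frac{2p}q\chi(\pi')\chi(2p)\le\frac{9\chi^2}{2(1-\lambda)}\le\frac{k\chi}{512}.
\]
The event $\zeta<0$ contributes at least $-2\chi(\pi')\ge-3\chi\ge-k\chi/512$ to the left side. When $\zeta>k/32$ we have $\zeta/(1+2p\zeta)\ge k/64$ and $1+\pi'\zeta\le2(1+p\zeta)$. That event therefore contributes at least $k\chi_+/128$. Hence $\chi_+\le\chi/2$.

We now use a quadratic statistic. Put
\[
\nu=d\cdot P_p,\qquad f=\frac{\lambda\zeta}{1+p\zeta},\qquad h=f\one_{\zeta\le k/32},\qquad\alpha=\nu(f^2)=s\chi,\qquad\beta=\nu(h^2).
\]
Then $\nu_0=(1-pf)\nu$ and $\nu_1=(1+(1-p)f)\nu$. We have
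\[
\frac\alpha2\le\beta\le\alpha\le\frac k{32},\qquad\nu_1(h)-\nu_0(h)=\beta,\qquad\nu_0(h^2)\le2\beta,\qquad\nu_1(h^2)\le\frac{k\beta}{16}.
\]
For $i=0,1$ let
\[
S_i(h)=\sum_uh(O_u)-\nu_i(h),\qquad Q_i=S_i(h)^2-\sum_uh(O_u)^2.
\]
We use the standard moment formulas for a Poisson process. Under $P_i$, for bounded $f'$, the variables $S_i(f')$ and $Q_i$ are centered and orthogonal, with variances $\nu_i(f'^2)$ and $2\nu_i(h^2)^2$. Also $Q_0=Q_1+2\beta S_1(h)+\beta^2$.

Take $\eta=32/k$ and $F=\sum_uf(O_u)+\frac\eta2Q_0$. Its difference of means is
\[
\E_1F-\E_0F=\alpha+\eta\beta^2/2\ge\alpha(1+4p\alpha).
\]
Using $fh=h^2$, the numerator in \eqref{eq:CS} at $\pi=p$ is
\begin{align*}
&(1-p)\Big[\nu_0(f^2)+\frac{\eta^2}2\nu_0(h^2)^2\Big]+p\Big[\nu_1\big((f+\eta\beta h)^2\big)+\frac{\eta^2}2\nu_1(h^2)^2\Big]\\
&\qquad\le\alpha+\eta\beta^2\Big[2\eta+\frac18+\frac{\eta\beta}{16}+\frac{\eta k}{512}\Big]\le\alpha+\frac{\eta\beta^2}2.
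\end{align*}
So \eqref{eq:CS} yields
\[
\frac1\chi\le p+\frac1{\alpha(1+4p\alpha)}=\frac1\alpha+p-\frac{4p}{1+4p\alpha}<\frac1\alpha.
\]
This contradicts $\alpha=s\chi>\chi$.
\end{proof}

The open cluster of the root is a Poisson$(D)$ branching process. Let $\theta$ be its survival probability. From $D\theta=-\log(1-\theta)$ and $\frac{2\theta}{2-\theta}\le-\log(1-\theta)\le\frac\theta{1-\theta}$ we get
\begin{equation}\label{eq:theta}
1-1/D\le\theta\le2(1-1/D).
\end{equation}
In the same way, $T$ is infinite with probability at most $2(1-1/d)$. Since $1/D=\lambda/s$ and $d=D^2/s$, we also have
\begin{equation}\label{eq:small}
q\le\theta/k,\qquad d\le D^2.
\end{equation}

\begin{lemma}\label{lem:first}
If $s>1$ and $ks\ge3072$, there is a test $c$ with $\E_0c\le6q$ and $\E_1c-\E_0c\ge2^{-15}\theta$.
\end{lemma}

\begin{proof}
Let $\delta=\max\{1-\lambda,1-1/s\}$ and $\pi=q/\delta\le p$. We claim that $\pi\chi(\pi)\ge\delta/2560$.

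Suppose $\delta=1-1/s$. The $j$-th iterate of $\pi$ under $x\mapsto q+\lambda x$ is at most $\pi+jq$ and tends to $p$. Iterating \eqref{eq:linear} gives
\[
\frac1{\chi(\pi)}\le\sum_{j\ge0}s^{-j}(\pi+jq)\le\frac\pi\delta+\frac q{\delta^2}=\frac{2\pi}\delta.
\]
Suppose instead $\delta=1-\lambda$, so that $\pi=p$. If $s\ge2$, then $p\chi(p)\ge1-1/s\ge1/2$. If $s<2$, then $k\ge1536$ and Lemma \ref{lem:jump} applies. This proves the claim.

If $T$ is finite, let $c=0$. Otherwise let $c=1$ with probability $\pi(1+\zeta)/(1+\pi\zeta)$. On finite trees all $W_v$ vanish, so $\zeta=0$ there. Hence
\[
\E_1c-\E_0c=\E_0\Big[\zeta\Big(\frac{\pi(1+\zeta)}{1+\pi\zeta}-\pi\Big)\Big]=\pi(1-\pi)\chi(\pi)\ge\frac\delta{5120}.
\]
This is at least $2^{-15}\theta$, because $\theta\le2(1-\lambda/s)\le4\delta$. Moreover,
\[
\E_0c\le\E_\pi c=\pi\,\PP(T\text{ is infinite})\le2\pi(1-\lambda^2/s)\le6\pi\delta=6q.\qedhere
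\]
\end{proof}

\subsection{Correction}

Put $\Lambda=\min\{D,ks\}$. When $\Lambda$ is large, one vote among the children is enough, as in the correction step of \cite{CRV}.

\begin{lemma}\label{lem:large}
If $s>1$ and $\Lambda\ge3072$, there is a test with $\E_1(1-c)=O(\Lambda^{-3})$ and $\E_0c=O(q\Lambda^{-2})$. The implied constants are absolute.
\end{lemma}

\begin{proof}
Here $\theta\ge1/2$. Under $P_i$, the number of children flagged by the test of Lemma \ref{lem:first} is Poisson with mean $\mu_i$, where $\mu_0\le7dq$ and $2^{-16}D\le\mu_1-\mu_0\le D$. Let $c=1$ if this number exceeds $(\mu_0+\mu_1)/2$.

A Poisson$(\mu)$ variable has sixth central moment $O(\mu+\mu^3)$. So the error probability under $P_i$ is $O(x_iD^{-4}+x_i^3)$, where $x_i=\mu_i/D^2$. The lemma follows from $x_0\le7q/s\le7\min\{q,1/\Lambda\}$ and $x_1\le8/\Lambda$.
\end{proof}

When $D$ is bounded, we use the fact that, for large $k$, a label seen in two branches below a vertex is very likely its own. This idea goes back to \cite{Mos,MS} and is central in \cite{Lee}. Since $D$ may be arbitrarily close to $1$, we must also use branchings far from the root, with a carefully chosen discount.

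\begin{lemma}\label{lem:bounded}
For every $D_0$ there is $k_0$ such that if $s>1$, $D\le D_0$ and $k\ge k_0$, then some score satisfies $D\,M(c)<1$.
\end{lemma}

\begin{proof}
Take $k_0\ge3072$. Implied constants may depend on $D_0$, and on any parameter shown as a subscript. Put
\[
y=D\theta,\qquad\mu=D(1-\theta)=\frac y{e^y-1},\qquad z=\sqrt\mu,\qquad r=z^3.
\]
From $y\le2\sinh(y/2)$ we get $D\mu\le1$ and $\mu\le e^{-y/2}$. The latter gives $y\le4\log(1/z)\le2(1/z-z)$. Together with \eqref{eq:small}, this shows
\begin{equation}\label{eq:mu}
dr^2\le\mu,\qquad y\mu\le2z(1-\mu).
\end{equation}
As $\mu\ge e^{-D_0}$, it follows that $\theta\le y=O(1-\mu)$. By \eqref{eq:theta} and \eqref{eq:small}, $d^j\le e^{O(j\theta)}$ for all $j$.

Let $\xi\in(0,1/2)$ be a small constant, to be chosen at the end. Put $h=\lceil\log(1/\xi)/(1-\mu)\rceil$. Then $\mu^h\le\xi$, $h=O_\xi(1/\theta)$ and $d^h=O_\xi(1)$. Fix $\eta>0$, depending only on $\xi$ and $D_0$, with $\eta d^h\le\xi/2$.

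\smallskip\noindent\emph{Step 1: a test $c'$ with $\E_1c'=(1-\eta)\theta$ and $\E_0c'=O_\xi(q)$.}
Take the test of Lemma \ref{lem:first}, and discard its flags at random so that its mean under $P_1$ is exactly $\theta_0=2^{-15}\theta$. Let $c'=1$ if some vertex at depth $j$ is flagged. Looking only at the open cluster of the root shows $\E_1c'\ge\theta_j$, where $\theta_{i+1}=1-e^{-D\theta_i}$.

The function $(1-e^{-Dx})/x$ equals $1$ at $x=\theta$ and has derivative at most $-e^{-D_0}/2$ on $(0,1]$. So $\theta_{i+1}/\theta_i\ge1+e^{-D_0}\eta\theta/2$ as long as $\theta_i\le(1-\eta)\theta$. Hence $\theta_j\ge(1-\eta)\theta$ for some $j=O_\xi(1/\theta)$.

Under $P_0$, a vertex at depth $j$ has label $1$ with probability at most $jq$. Therefore $\E_0c'\le d^j(6q+jq\theta)=O_\xi(q)$. Discarding flags once more makes $\E_1c'$ exactly $(1-\eta)\theta$.

\smallskip\noindent\emph{Step 2: the score.}
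For $0\le j\le h$, apply $c'$ to every vertex at depth $j$. If fewer than two are flagged, set $c^{(j)}=0$. Otherwise set $c^{(j)}=r^i$, where $i$ is the depth of the last common ancestor of all the flagged vertices. Our score is $c=c^{(h)}$.

Work first under $P_1$. A vertex outside the open cluster of the root has a uniform label. So the expected number of flags outside the cluster is at most $d^j(p\theta+O_\xi(q))=O_\xi(\theta/k)$. Inside the cluster, vertices at depth $j$ are flagged independently with probability $(1-\eta)\theta$. Raising this to $\theta$ changes the flagged set with probability at most $D^j\eta\theta\le\xi\theta/2$.

Thus, for large $k$ and up to total variation distance $\xi\theta$, we may compute $c^{(j)}$ as if the flagged vertices were the vertices of the cluster that have an infinite open line of descent. Such a vertex has exactly one child of the same kind with probability $ye^{-y}/\theta=\mu$. Let $J$ have the law $\PP(J=i)=(1-\mu)\mu^i$ for $i\ge0$. The idealized score is $0$ with probability $1-\theta$, and otherwise has the law of $r^J\one_{J<j}$. Since $\E r^{2J}=(1-\mu)/(1-\mu^4)$ and $\PP(J\ge h)\le\xi$, we obtain
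\begin{align}
D\,\E_1(1-c)^2&\le\mu+y\,\E(1-r^J)^2+2\xi y,\label{eq:miss}\\
\E_1(c^{(j)})^2&\le\theta\Big(\frac{1-\mu}{1-\mu^4}+\xi\Big).\label{eq:power}
\end{align}

Now work under $P_0$. The expected number of flags at any depth $j\le h$ is at most $d^j(O_\xi(q)+jq\theta)=O_\xi(q)$. In particular,
\begin{equation}\label{eq:mean}
\E_0c=O_\xi(q)=O_\xi(\theta/k).
\end{equation}
For $j<h$, the number of children whose subtree contains a flag at depth $j+1$ of $T$ is Poisson with mean $O_\xi(q)$. It is at least two with probability $O_\xi(q^2)$. Otherwise $c^{(j+1)}$ is zero, or is $r$ times the score $c^{(j)}$ of the only such child. Hence
\[
\E_0(c^{(j+1)})^2\le O_\xi(q^2)+dr^2\Big(\E_0(c^{(j)})^2+q\,\E_1(c^{(j)})^2\Big).
\]
Starting from $c^{(0)}=0$ and using \eqref{eq:small}, \eqref{eq:mu} and \eqref{eq:power}, we get
\begin{equation}\label{eq:false}
\frac{D\,\E_0c^2}q\le\frac{y\mu}{1-\mu^4}+2\xi+O_\xi(1/k).
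\end{equation}

\smallskip\noindent\emph{Step 3: two elementary inequalities.}
By \eqref{eq:mu},
\begin{equation}\label{eq:num1}
\frac{y\mu}{1-\mu^4}\le\frac{2z}{1+z^2}\cdot\frac1{1+z^4}\le0.95.
\end{equation}
Indeed, both factors are at most $1$. The first is at most $4/5$ if $z\le1/2$, and the second is at most $16/17$ otherwise.

Summing geometric series gives
\[
\E(1-r^J)^2=\frac{\mu(1-r)^2(1+\mu r)}{(1-\mu r)(1-\mu r^2)}.
\]
Write $z=e^{-2x}$. By \eqref{eq:mu} again,
\begin{equation}\label{eq:num2}
\frac{y\,\E(1-r^J)^2}{1-\mu}\le\frac{2z(1-z^3)^2(1+z^5)}{(1-z^5)(1-z^8)}=\frac{2(\cosh11x+\cosh x-2\cosh5x)}{\cosh13x-\cosh3x}\le0.95.
\end{equation}
For the last inequality, compare Taylor coefficients. Both constant terms vanish, and the coefficients of $x^{2i}$ have ratio
\[
\frac{2(11^{2i}+1-2\cdot5^{2i})}{13^{2i}-3^{2i}}.
\]
This equals $0.9$ for $i=1$ and $26784/28480<0.95$ for $i=2$. For $i\ge3$ it is at most $2(11/13)^6<0.75$.

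\smallskip
Combining \eqref{eq:miss} with \eqref{eq:mean}--\eqref{eq:num2}, and recalling that $\theta\le y=O(1-\mu)$, we find
\begin{align*}
D\big(\E_1(1-c)^2+3\E_0c\big)&\le1-(1-\mu)\big(0.05-O(\xi)-O_\xi(1/k)\big),\\
D\Big(1+\frac2{\sqrt k}\Big)\frac{\E_0c^2}q&\le\Big(1+\frac2{\sqrt k}\Big)\big(0.95+2\xi+O_\xi(1/k)\big).
\end{align*}
Choose $\xi$ small and then $k_0$ large, both in terms of $D_0$ alone. Both right sides are then less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
The test of Lemma \ref{lem:large} has $M(c)=O(\Lambda^{-2})$. So there is an absolute constant $D_0\ge3072$ such that Lemma \ref{lem:contract} applies whenever $\Lambda\ge D_0$. Take $k_0$ from Lemma \ref{lem:bounded} and put $C_0=D_0k_0$.

If $ks\ge C_0$ and $\Lambda<D_0$, then $s\le D<D_0$, and hence $k\ge k_0$. In this case Lemma \ref{lem:bounded} supplies the score required by Lemma \ref{lem:contract}.
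\end{proof}

\section{Second step: Proof of Theorem \ref{thm:graph}}\label{sec:graph}

In this section and in Appendices \ref{app:paths} and \ref{app:lower}, implied constants may depend on $a,b,k,t$. Write $K(S,S')=\sum_{u\in S,w\in S'}K(\sigma_u,\sigma_w)$. The following lemma is proved in Appendix \ref{app:paths}.

\begin{lemma}\label{lem:compare}
Fix the blocks, a set $U'$ with $|U'|\le3\sqrt n$, and disjoint sets $S,S'\subset U'$ of size at most $n^{1/4}$. Then {\bf Compare} runs in polynomial time, and for $x\ge1$,
\[
\PP\big(|\widehat Z(S,S')-K(S,S')|>x\big)=O\Big(\frac{|S||S'|(|S|+|S'|)}{x^2}+\frac1n\Big).
\]
\end{lemma}

As {\bf Partition} makes polynomially many calls to {\bf Compare}, it also runs in polynomial time.

\subsection{Finding one hub in each block}

\begin{lemma}\label{lem:hubs}
With probability $1-o(1)$, steps 2 and 3 succeed, $h_1,\dots,h_k$ lie in distinct blocks, and every hub $h$ satisfies
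\begin{equation}\label{eq:hub}
\frac1L\sum_{u\in S_h}K(\sigma_u,j)=\lambda K(\sigma_h,j)+O(L^{-1/3})\qquad\text{for all }j\in[k].
\end{equation}
\end{lemma}

\begin{proof}
Given $U$ and the labels, the vertices of $U$ have independent neighborhoods outside $U$. Consider a vertex of $U$ with label $i$, and an $L$-set outside $U$ containing $l$ vertices of label $i$. This set is its neighborhood outside $U$ with probability $(1+o(1))e^{-d}n^{-L}a^lb^{L-l}$, uniformly.

So the vertex has exactly $L$ such neighbors with probability $(1+o(1))e^{-d}d^L/L!=n^{-o(1)}$, whatever its label. Given this event, the law of their labels is within a factor $1+o(1)$ of that of $L$ independent children of a tree vertex labeled $i$.

It follows that with probability $1-o(1)$ there are $R$ hubs and every label occurs among them. The sets $S_h$ are disjoint except with probability $O(R^2L^2/n)$. Hoeffding's inequality and a union bound give \eqref{eq:hub}.

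By \eqref{eq:hub}, $K(S_h,S_{h'})=L^2(\lambda^2K(\sigma_h,\sigma_{h'})+o(1))$. The calls to {\bf Compare} read no pair meeting $U$, so Lemma \ref{lem:compare} applies with $x=\lambda^2L^2/2$. Except with probability $O(R^2/L)=o(1)$, each $\widehat Z(S_h,S_{h'})$ is negative exactly when $\sigma_h\ne\sigma_{h'}$.
\end{proof}

\subsection{Recovery}

We use the standard coupling with the tree. The labeled explorations of $G-U$ to depth $t+R$, from a bounded number of random vertices, agree with independent copies of the labeled tree with probability $1-o(1)$. Indeed, at each step the numbers of new neighbors in the blocks are binomial, and are within total variation distance $O(n^{-1/2})$ of the corresponding Poisson variables. With probability $1-o(1)$ there are $n^{o(1)}$ steps and no vertex is reached twice.

Let $v$ be a random vertex. The first $t+R$ levels of the tree have expected size $O(d^R)$. Given $U$ and the labels, $G-U$ is independent of the sets $S_h$. So with probability $1-o(1)$, the explored graph $B$ is a tree that avoids every $S_h$, and $|B|\le Rd^R=L^{o(1)}$.

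Condition on the labels, on $U$ and the pairs meeting it, and on the exploration. The exploration exposes only pairs with an end at depth less than $t+R$. Step 4(a) reads none of the exposed pairs. For fixed $\varepsilon>0$, apply Lemma \ref{lem:compare} with $x=\varepsilon LD^R$ to all hubs $h$ and all $u$ at depth $t$. The total failure probability is
\[
O\Big(\frac{R\,|B|}{\varepsilon^2D^{2R}}+\frac{R\,|B|}n\Big)=O(\varepsilon^{-2}R^2s^{-R})+o(1)=o(1).
\]
By \eqref{eq:hub}, $K(S_h,B_u)=\lambda LD^RW_u^{(R)}(\sigma_h)+O(L^{2/3}|B|)$, where the census is taken in $B$. Hence
\begin{equation}\label{eq:approx}
\max_{u,h}\big|\widehat W_u(h)-W_u^{(R)}(\sigma_h)\big|\to0\quad\text{in probability}.
\end{equation}
This holds for all hubs at once, so it does not matter which ones step 3 selects.

Define the \emph{ideal label} of $v$ by running steps 4(b) and 4(c) on the true vectors $W_u^{(R)}$, with fresh randomness for each $v$. If $B$ is not a tree, take a uniform label. Rename the output label $i$ of the algorithm as $\sigma_{h_i}$. By Lemma \ref{lem:hubs}, this is a permutation with probability $1-o(1)$.

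Steps 4(b) and 4(c) commute with permutations of the labels. The rounding probabilities are Lipschitz, and the number of vertices at depth $t$ is bounded in probability. By \eqref{eq:approx}, we can therefore couple the renamed and ideal labels so that they differ at $o(n)$ vertices in expectation.

Finally, take two random vertices of one block and couple their explorations with independent trees. On the tree, $W_u^{(R)}\to W_u$. Rounding the $W_u$ at depth $t$ produces conditionally independent noisy labels with parameter $\omega_0$, and step 4(c) is the Bayes rule for such labels. By symmetry its error probability is $\gamma_t(\omega_0)$ for each value of the root label. So one ideal label is wrong with probability $\gamma_t(\omega_0)+o(1)$, and both are wrong with probability $\gamma_t(\omega_0)^2+o(1)$. Chebyshev's inequality completes the proof of Theorem \ref{thm:graph}. \qed

\appendix

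\section{Proof of Lemma \ref{lem:compare}}\label{app:paths}

We first show, by a path count of the kind used in \cite{MNS2,HS}, that
\begin{equation}\label{eq:second}
\E\big(Z(S,S')-K(S,S')\big)^2=O\big(|S||S'|(|S|+|S'|)\big).
\end{equation}

\noindent\emph{Reduction to independent labels.}
Let $n'=n-|U'|$. Each label occurs $n'/k+O(\sqrt n)$ times outside $U'$. Listed in random order, the labels of $Y$ are distributed as the first $N$ of $n'$ independent uniform labels, conditioned on these counts.

By Stirling's formula, the conditioning event has probability $\Omega(n^{-(k-1)/2})$. Given the first $N$ labels, it has probability $O(n^{-(k-1)/2})$, because $n'-N=\Omega(n)$. So the labels of $Y$ have bounded density with respect to independent uniform labels. It suffices to prove \eqref{eq:second} for the latter.

\smallskip\noindent\emph{The mean.}
Let $A_P=\prod_{e\in P}(A_e-d/n)$, and let $Z_{uw}$ be the part of $Z(S,S')$ coming from paths from $u$ to $w$. Given the labels, the factor for $e=xy$ has mean $(D/n)K(\sigma_x,\sigma_y)$ and second moment
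\[
\frac dn\Big(1-\frac dn\Big)+\frac Dn\Big(1-\frac{2d}n\Big)K(\sigma_x,\sigma_y).
\]
We have $\sum_jK(i,j)=0$ and $\frac1k\sum_jK(i,j)K(j,l)=K(i,l)$. Hence $\E Z_{uw}=K(\sigma_u,\sigma_w)$.

The same identities apply to a segment of $i$ edges, conditioned on its two end labels. The product of its factors has mean at most $k(D/n)^i$ in absolute value, and second moment at most $k(d/n)^i$.

\smallskip\noindent\emph{The covariances.}
Consider a path $P$ from $u$ to $w$ and a path $P'$ from $u'$ to $w'$, with $f\in\{0,1,2\}$ common endpoints. If they share no interior vertex, $A_P$ and $A_{P'}$ are independent. The remaining pairs form a fraction $O(\ell^2/n)$ of all pairs. Their products of means therefore contribute $O(\ell^2/n)$ to $\operatorname{Cov}(Z_{uw},Z_{u'w'})$.

For such a pair, suppose the graph $P\cap P'$ has $j$ edges and $r\ge1$ components, counting isolated vertices. Together the paths use $2(\ell-1)-(j+r-f)$ vertices of $Y$. Condition on the labels at the ends of the components. The union then splits into independent segments: at most $r$ used twice and at most $2r+2$ used once. So
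\[
|\E A_PA_{P'}|\le k^{3r+2}(D/n)^{2\ell-2j}(d/n)^j.
\]
The \emph{pattern} of the pair records which positions of $P$ and $P'$ coincide. Since $(N)_{\ell-1}\sim N^{\ell-1}$, all pairs with one pattern together contribute, after normalization,
\[
O\big(k^{3r}N^{f-r}(sN/n)^{-j}\big).
\]
A component is specified by its length, its two positions and its orientation. So there are at most $(2(\ell+1)^3)^r$ patterns with $r$ components, and those with $r>f$ contribute $O(\ell^9/n)$ in total.

If $r<f$, then $P=P'$, and the contribution is $O(N(sN/n)^{-\ell})=O(1)$. If $r=f$, each component is an initial or a final segment of both paths. The pattern is then determined by the lengths of these segments, and summing geometric series gives $O(1)$.

Thus the covariance is $O(1)$ if $f\ge1$ and $O(\ell^9/n)$ if $f=0$. Summing over the endpoints, and using $|S||S'|\le\sqrt n$, proves \eqref{eq:second}.

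\smallskip\noindent\emph{Computation.}
Color $Y$ independently and uniformly with $\ell-1$ colors. Keep only the paths whose interior vertices have distinct colors. Their sum is computed in time $2^\ell n^{O(1)}$, by dynamic programming over the last vertex and the set of colors used. Each path is kept with the same probability, which is at least $e^{-\ell}$. Dividing by it gives an estimate of $Z(S,S')$ that is unbiased given $G$ and $Y$.

This estimate is at most $e^\ell Z^+$ in absolute value, where $Z^+$ is defined like $Z$ with $|A_P|$ in place of $A_P$. We have $\E Z^+\le|S||S'|(2a/D)^\ell=n^{O(1)}$. Let $\widehat Z$ be the average over a sufficiently large polynomial number of colorings. By the inequalities of Markov and Chebyshev, $|\widehat Z-Z|\le1/2$ with probability $1-O(1/n)$. Together with \eqref{eq:second}, this proves the lemma. \qed

\section{Proof of part 2 of Theorem \ref{thm:main}}\label{app:lower}

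Choose $t\ge1$ and $\varepsilon>0$ with $\gamma+3\varepsilon<\gamma_t(1)$. Fix $m$, and choose independent uniform vertices $v_1,\dots,v_m$. With probability $1-o(1)$, their balls of radius $t$ are disjoint trees, coupled with independent copies of the labeled tree.

Let $B$ be the set of vertices at depth less than $t$ in these balls. Let $B'$ be the set of isolated vertices outside $B$. Reveal $G$, the $v_j$, the randomness of the algorithm, and all labels outside $B\cup B'$.

All balanced labelings have the same number of pairs inside blocks. So the posterior weight of a balanced labeling is proportional to
\[
\Big(\frac{a(1-b/n)}{b(1-a/n)}\Big)^{\#\{\text{edges inside blocks}\}}.
\]
The revealed data determine the number $n_i$ of hidden vertices with label $i$. A second moment count of isolated vertices gives $n_i=(1+o(1))ne^{-d}/k$ with probability $1-o(1)$.

A labeling of $B$ that uses label $i$ exactly $l_i$ times has $|B'|!/\prod_i(n_i-l_i)!$ balanced extensions. As $|B|$ is bounded in probability, this number is the same for all labelings of $B$, up to a factor $1+o(1)$. Also $a/b=(\lambda+q)/q$. So, up to $o(1)$ in total variation, the labels $\sigma_{v_j}$ are conditionally independent, and each has its tree posterior $X^j$ given the labels at depth $t$.

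Fix a renumbering of the output. Under this product law, $v_j$ is classified correctly with probability at most $\max_iX^j_i$. These maxima are asymptotically independent, with mean $1-\gamma_t(1)$. Apply Chebyshev's inequality twice and take a union bound over renumberings. Except with probability $O(1/(m\varepsilon^2))+o(1)$, no renumbering classifies more than a fraction $1-\gamma_t(1)+2\varepsilon$ of the sample correctly.

On the other hand, suppose the output is $\gamma$-correct. Then, except with probability $O(1/(m\varepsilon^2))$, some renumbering classifies at least a fraction $1-\gamma-\varepsilon$ of the sample correctly. The two conclusions are incompatible. So the output is $\gamma$-correct with probability $O(1/(m\varepsilon^2))+o(1)$, and $m$ is arbitrary. \qed

\section{Proof of Corollary \ref{cor:rate}}

Here all implied constants are absolute. We have $\sqrt I=D/(\sqrt{a/k}+\sqrt{b/k})$. Also, $a/k$ lies between $\max\{D,d/k\}$ and twice that number, and $D^2/\max\{D,d/k\}=\Lambda$. Hence $\Lambda/8\le I\le\Lambda$.

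\smallskip\noindent\emph{Upper bound.}
We may assume that $I$ is large. Apply the test of Lemma \ref{lem:large} to each of the $k$ labels. Output the flagged label if there is exactly one, and a uniform label otherwise. Since $kq\le1$, this errs with probability $O(\Lambda^{-2})$. By symmetry, the output is a noisy label with a parameter $\omega$ satisfying $1-\omega=O(\Lambda^{-2})$.

Apply this rule to every child of the root and take a plurality vote. The result uses only $\cF$ and independent randomness, so its error probability is at least $\gamma^*$. Given $\sigma_o=1$, the vote counts $N_1,\dots,N_k$ are independent Poisson variables. Each of $N_2,\dots,N_k$ has mean $\mu_0$, and $N_1$ has mean $\mu_1$, where
\[
\mu_0=\frac{d-D\omega}k\le\frac{b+(1-\omega)a}k,\qquad\mu_1=\mu_0+D\omega\le\frac ak.
\]
Consequently
\[
I':=(\sqrt{\mu_1}-\sqrt{\mu_0})^2=\frac{D^2\omega^2}{(\sqrt{\mu_1}+\sqrt{\mu_0})^2}\ge\frac{\omega^2I}{(1+\sqrt{1-\omega})^2}\ge I-O(1).
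\]
We have $\PP(N_1=0)\le e^{-I'}$. With $z=\sqrt{\mu_1/\mu_0}$,
\[
\PP(N_2\ge N_1\ge1)\le\E[z^{N_2};N_2\ge1]\,\E[z^{-N_1};N_1\ge1]=e^{-I'}\big(1-e^{-\sqrt{\mu_0\mu_1}}\big)^2\le e^{-I'}\min\{1,\mu_0\mu_1\}.
\]
A union bound gives $\gamma^*\le e^{-I'}(1+\min\{k,da/k\})$. If $\Lambda=ks$, then $k\le\Lambda$. If $\Lambda=D$, then $a/k\le2D$ and $d\le D^2$, so $da/k\le2\Lambda^3$. In both cases $\gamma^*=O(I^3e^{-I})$.

\smallskip\noindent\emph{Lower bound.}
Given the true labels of the children, plurality is the Bayes rule. So $\gamma^*\ge\gamma_1(1)\ge\frac12\PP(N_2\ge N_1)$, where now the means are $a/k$ and $b/k$. Put $z=\sqrt{a/b}$ and $\mu=\sqrt{ab}/k$. Let $S$ be the difference of two independent Poisson$(\mu)$ variables. By a change of measure, the symmetry of $S$, and Jensen's inequality,
\[
\PP(N_2\ge N_1)=e^{-I}\,\E[z^{-S};S\ge0]\ge\tfrac12e^{-I}\,\E z^{-|S|}\ge\tfrac12e^{-I}z^{-\sqrt{2\mu}}.
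\]
The bound follows, since $\sqrt\mu\log z\le\sqrt\mu\,(z^{1/2}-z^{-1/2})=\sqrt I$.

\smallskip
For the last assertion, take $C_2$ large. The hypothesis on $I$ then gives $C_1(1+I)^3e^{-I}<\gamma$ and $ks\ge I>C_0$. So Theorem \ref{thm:main} applies. \qed

\end{document}
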